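\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\newtheorem*{runge}{Runge's theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\D{{\mathbb{D}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\N{{\mathbb{N}}}
\def\T{{\mathbb{T}}}
\def\UU{{\mathcal{U}}}
\def\e{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\overline{\mathbb{D}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniform divergence of Taylor polynomials]{Abel universal functions: uniform divergence of Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

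\begin{abstract}
Charpentier, Manolaki and Maronikolakis showed that the Taylor polynomials of an Abel universal function on the unit disc $\D$ can tend to $\infty$ on a given countable subset of the unit circle, almost everywhere on the circle and outside it, or locally in capacity outside it. We prove all these statements by one short construction, which gives divergence to $\infty$ uniformly on the whole of $\C\setminus\D$. The proof uses Runge's theorem and two elementary computations with geometric series, and it needs no measure theory or potential theory. It also settles three questions raised by those authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc, $\T$ its boundary, and $H(\D)$ the Fr\'echet space of holomorphic functions on $\D$. A typical element of $H(\D)$, in the sense of Baire, behaves very irregularly along radii. Results of this kind go back to Kierst and Szpilrajn \cite{KS}, and Bayart \cite{Bayart} later showed that any measurable function on $\T$ is an almost everywhere limit of dilates of a typical $f$. Charpentier \cite{Ch} proved that the following stronger property is also typical.

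\begin{definition*}[Abel universal function]
We call $f\in H(\D)$ \emph{Abel universal}, and write $f\in\UU_A(\D)$, if whenever $K\subsetneq\T$ is compact and $\vp$ is continuous on $K$, there are radii $r_n\in[0,1)$ with $r_n\to1$ such that $f(r_n\zeta)\to\vp(\zeta)$ uniformly for $\zeta\in K$.
\end{definition*}

This class is modelled on the universal Taylor series of Nestoridis \cite{Ne}, for which the approximation is carried out outside $\D$ by the Taylor partial sums $S_n(f)$. One may therefore ask whether Abel universality forces the sums $S_n(f)$ to oscillate outside $\D$. Charpentier and Mouze \cite{CM} found an Abel universal $f$ for which the values $S_n(f)(1)$ are not dense in $\C$. Charpentier, Manolaki and Maronikolakis went much further.

\begin{theorem}[{\cite[Theorem 1.1]{CMM}}]\label{thm-CMM}\leavevmode
\begin{enumerate}[(a)]
\item For each countable $E\subset\T$, some $f\in\UU_A(\D)$ satisfies $S_n(f)\to\infty$ at every point of $E$.
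\item Some $f\in\UU_A(\D)$ satisfies $S_n(f)\to\infty$ both almost everywhere on $\T$ (for arc length) and almost everywhere on $\C\setminus\cD$ (for area).
\item Some $f\in\UU_A(\D)$ satisfies $S_n(f)\to\infty$ locally in capacity on $\C\setminus\cD$. This means that
\[
\operatorname{cap}\big(\{z\in K:|S_n(f)(z)|\le M\}\big)\to0\qquad(n\to\infty)
\]
for all compact $K\subset\C\setminus\cD$ and all $M>0$.
\end{enumerate}
\end{theorem}

The proof in \cite{CMM}, which is the only one we know of, rests on two constructions and two external results. The first construction gives an Abel universal function without Hadamard--Ostrowski gaps, and (c) then follows from a potential-theoretic theorem of Kalmes, M\"uller and Nie{\ss} \cite{KMN}. The second selects Taylor coefficients one at a time, and gives divergence almost everywhere on $\T$ through the Borel--Cantelli lemma. A perturbation argument of Kahane and Melas \cite{KM} completes (b), and a rotation argument gives (a).

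We replace all of this by a single construction, in which no exceptional sets occur.

\begin{theorem}[Theorem \ref{thm-main}, Corollary \ref{cor-main}]\label{thm-intro}
There is an Abel universal function $f$ such that
\[
\inf_{|z|\ge1}|S_n(f)(z)|\to\infty\qquad(n\to\infty).
\]
This one function satisfies (a), for every $E$, as well as (b) and (c).
\end{theorem}

The idea is as follows. Let $0<s<1$. The partial sums of $1/(s-z)$ are uniformly large on $\C\setminus\D$. This remains true for $(1+h(z))/(s-z)$, however large the polynomial $h$ may be, provided that its coefficients lie in a narrow sector about the positive axis (Lemma \ref{lem-EK}). On the other hand, this restriction on $h$ does not hinder approximation on an arc that avoids the positive axis (Lemma \ref{lem-sector}). The arcs in the definition of Abel universality always miss some direction, so we can build $f$ from rotated and shifted fractions of this form.

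The ingredients have classical sources. The proof of Lemma \ref{lem-EK} is the argument behind the Enestr\"om--Kakeya theorem \cite{Ka}. Lemma \ref{lem-sector} is close to the results of Nussbaum and Walsh \cite{NW} on approximation by polynomials with non-negative coefficients. We prove it directly, using Euler means of the geometric series \cite[Chapter VIII]{Ha}. The inductive scheme is the usual one for universal functions, and the idea of correcting each approximating polynomial so as to enlarge its coefficients is taken from \cite{CMM}. Our contribution is a correction that controls all partial sums at all points of $\C\setminus\D$ at once.

Section \ref{sec-notation} fixes the notation, and Section \ref{sec-proof} contains the whole proof. In Section \ref{sec-further} we answer the questions on partial sums posed in \cite{CMM}.

\section{Notation and main definitions}\label{sec-notation}

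We write $\N=\{0,1,2,\dots\}$, $rA=\{rz:z\in A\}$ and $\|g\|_A=\sup_A|g|$. If $g(z)=\sum_ka_kz^k$ near $0$, then $S_n(g)$ is the polynomial $\sum_{k=0}^na_kz^k$, and $g_r(z)=g(rz)$. For $0<s<1$ we consider the sector
\[
\Sigma_s=\{w\in\C:\re w\ge s|w|\}.
\]

Throughout, $\rho=(r_j)_{j\ge0}$ is an increasing sequence in $[0,1)$ with limit $1$. As in \cite{CMM}, $\UU_A(\D,\rho)$ is the set of those $f\in H(\D)$ for which the radii in the definition of Abel universality can always be taken to form a subsequence of $\rho$. Thus $\UU_A(\D,\rho)\subset\UU_A(\D)$.

We fix a sequence $(K_j,\vp_j)_{j\ge1}$ that lists, infinitely often, each pair consisting of
\begin{itemize}
\item a closed arc of $\T$, other than $\T$, whose endpoints are roots of unity, and
\item a Laurent polynomial $\sum_{|k|\le d}c_kz^k$ with coefficients in $\Q+i\Q$.
\end{itemize}
Every compact $K\subsetneq\T$ lies in one of these arcs. By the theorems of Tietze and Weierstrass, every continuous function on $K$ is a uniform limit of these Laurent polynomials. Hence, for $f\in H(\D)$,
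\begin{equation}\label{eq-criterion}
\|f_{r_j}-\vp_j\|_{K_j}\to0\quad\Longrightarrow\quad f\in\UU_A(\D,\rho).
\end{equation}

The only other result we need is the following; see \cite[Theorem 13.7]{Ru}.

\begin{runge}
If $X\subset\C$ is compact and $\C\setminus X$ is connected, then every function holomorphic near $X$ is a uniform limit on $X$ of polynomials.
\end{runge}

\section{Taylor polynomials outside the unit disc}\label{sec-proof}

It takes no extra work to prescribe the radii and the rate of divergence.

\begin{theorem}\label{thm-main}
Let $\rho$ be given, and let $(\gamma_n)_n$ be positive numbers with $\limsup_n\gamma_n^{1/n}\le1$. Then there is $f\in\UU_A(\D,\rho)$ such that, for all sufficiently large $n$,
\[
|S_n(f)(z)|\ge\gamma_n|z|^n\qquad\text{for every }z\in\C\setminus\D.
\]
\end{theorem}

We need two lemmas on polynomials with coefficients in $\Sigma_s$. The first gives the lower bound.

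\begin{lemma}\label{lem-EK}
Let $0<s<1$, let $h$ be a polynomial with coefficients in $\Sigma_s$, and let $g(z)=(1+h(z))/(s-z)$. Then
\[
|S_n(g)(z)|\ge\frac{1-s}{2}\,\Big|\frac zs\Big|^n\qquad(n\in\N,\ |z|\ge1).
\]
\end{lemma}

\begin{proof}
Write $1+h=\sum_kc_kz^k$ and $g=\sum_kb_kz^k$. The numbers $\re c_k-s|c_k|$ are non-negative, and the one with $k=0$ is at least $1-s$. We have
\[
b_n=\sum_{k=0}^ns^{k-n-1}c_k\qquad\text{and}\qquad(s-z)S_n(g)(z)=\sum_{k=0}^nc_kz^k-b_nz^{n+1}.
\]
If $|z|\ge1$, then $|s-z|\le2|z|$. Since $s^{k-n}\ge1$ for $k\le n$, we obtain
\[
\frac{2|S_n(g)(z)|}{|z|^n}\ge\re b_n-\sum_{k=0}^n|c_k|\ge\sum_{k=0}^ns^{k-n-1}\big(\re c_k-s|c_k|\big)\ge\frac{1-s}{s^{n}}.\qedhere
\]
\end{proof}

The second lemma gives the approximation.

\begin{lemma}\label{lem-sector}
Let $0<R<r<s<1$, let $K\subset\T\setminus\{1\}$ be compact, and let $\psi$ be holomorphic on $\C\setminus\{0\}$. There is a polynomial $h$ with coefficients in $\Sigma_s$ such that
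\[
\|h\|_{R\cD}\le1\qquad\text{and}\qquad\|h-\psi\|_{rK}\le1.
\]
\end{lemma}

\begin{proof}
The compact set $L=R\cD\cup rK$ lies in $r\cD$ and omits the point $r$, so $\max_L|1+z|<1+r$. Choose $\sigma\in(R,r)$ with $\max_L|1+z|<1+\sigma$. The polynomials
\[
G_N(z)=\sum_{j=0}^N\frac{(1+z)^j}{(1+\sigma)^{j+1}}=\sum_kd_{N,k}z^k
\]
converge to $1/(\sigma-z)$ uniformly on $L$. In particular $B=\sup_N\|G_N\|_L$ is finite. The coefficients $d_{N,k}$ are non-negative and, since $L\supset R\cD$, they tend to $\sigma^{-k-1}$ as $N\to\infty$.

Put $A=(1+s)/(1-s)$ and $\eta=1/(1+AB)$. The sets $\sigma\cD$ and $rK$ are disjoint, and their union has connected complement. By Runge's theorem there is a polynomial $p=\sum_kp_kz^k$ with
\[
\|p\|_{\sigma\cD}\le\eta\qquad\text{and}\qquad\|p-\psi\|_{rK}\le\eta.
\]
Cauchy's estimates give $|p_k|\le\eta\sigma^{-k}<\eta\sigma^{-k-1}$. Only finitely many $p_k$ are non-zero, so we can fix $N$ such that $|p_k|\le\eta d_{N,k}$ for all $k$.

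Let $h=p+A\eta G_N$. Both required bounds hold because $\eta+A\eta B=1$. As $A-1=s(A+1)$, the coefficients $h_k=p_k+A\eta d_{N,k}$ satisfy
\[
\re h_k\ge(A-1)\eta d_{N,k}=s(A+1)\eta d_{N,k}\ge s|h_k|.\qedhere
\]
\end{proof}

Together, the lemmas provide the inductive step.

\begin{prop}\label{prop-step}
Let $0<R<r<s<1$ and $\e>0$. Let $K\subsetneq\T$ be compact, $\vp$ a Laurent polynomial, and $F$ a function holomorphic near $r\cD$. For every sufficiently large integer $u$, there is a function $F^*$ holomorphic on $s\D$ such that:
\begin{enumerate}[(a)]
\item $S_{u-1}(F^*)=S_{u-1}(F)$;
\item $\|F^*-F\|_{R\cD}\le\e$;
\item $|F^*(r\zeta)-\vp(\zeta)|\le\e$ for $\zeta\in K$;
\item $|S_n(F^*)(z)|\ge|z/s|^n$ for $n\ge u$ and $|z|\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement is invariant under rotations of the variable, so we may assume that $1\notin K$. Put $\delta=\e(s-r)/4$. Given $u\ge1$, let $P=S_{u-1}(F)$, and let $h$ be the polynomial that Lemma \ref{lem-sector} provides for
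\[
\psi(z)=\delta^{-1}(r/z)^u(s-z)\big(\vp(z/r)-P(z)\big).
\]
We define
\[
F^*(z)=P(z)+\delta\Big(\frac zr\Big)^u\,\frac{1+h(z)}{s-z}.
\]
This function is holomorphic on $s\D$ and satisfies (a).

On $R\cD$ we have $|F^*-P|\le2\delta/(s-r)=\e/2$. Since $P\to F$ uniformly there as $u\to\infty$, (b) holds for large $u$. For $z\in rK$,
\[
|F^*(z)-\vp(z/r)|=\delta\,\frac{|1+h(z)-\psi(z)|}{|s-z|}\le\frac{2\delta}{s-r}\le\e,
\]
which is (c).

For (d), write $F=\sum_ka_kz^k$ and fix $t\in(r,s)$ with $C=\sum_k|a_k|t^k<\infty$. Let $n\ge u$ and $|z|\ge1$. Then
\[
|P(z)|\le Ct^{-u}|z|^n\le C(s/t)^u\,|z/s|^n.
\]
With $g$ as in Lemma \ref{lem-EK}, we have $S_n(F^*)=P+\delta(z/r)^uS_{n-u}(g)$, and so
\[
|S_n(F^*)(z)|\ge\left[\frac{\delta(1-s)}2\Big(\frac sr\Big)^u-C\Big(\frac st\Big)^u\right]\Big|\frac zs\Big|^n.
\]
The bracket does not depend on $h$, $n$ or $z$. It tends to $\infty$ with $u$, because $s/r>s/t>1$. This proves (d).
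\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Passing to a subsequence of $\rho$, we may assume that $0<r_0<r_1<\cdots$. Set $F_0=0$ and $u_0=0$. Suppose that $j\ge1$, and that we have defined an integer $u_{j-1}$ and a function $F_{j-1}$ holomorphic on $r_{j+1}\D$. We apply Proposition \ref{prop-step} with
\[
(R,r,s)=(r_{j-1},r_j,r_{j+2}),\qquad\e=2^{-j},\qquad(K,\vp,F)=(K_j,\vp_j,F_{j-1}),
\]
and with $u=u_j>u_{j-1}$ so large that also $\gamma_n\le r_{j+2}^{-n}$ for all $n\ge u_j$. The resulting function $F_j=F^*$ is holomorphic on $r_{j+2}\D$, so the induction continues.

By (b), the sequence $(F_i)_{i\ge j}$ converges uniformly on $r_j\cD$ for each $j$. The limit $f$ belongs to $H(\D)$, and $\|f-F_j\|_{r_j\cD}\le\sum_{i>j}2^{-i}=2^{-j}$. Combining this with (c) gives $\|f_{r_j}-\vp_j\|_{K_j}\le2^{1-j}$. Thus $f\in\UU_A(\D,\rho)$ by \eqref{eq-criterion}.

Finally, let $n\ge u_1$, and take $j$ with $u_j\le n<u_{j+1}$. By (a), $S_n(F_i)=S_n(F_j)$ for all $i\ge j$, and hence $S_n(f)=S_n(F_j)$. For $|z|\ge1$, (d) now gives
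\[
|S_n(f)(z)|\ge r_{j+2}^{-n}|z|^n\ge\gamma_n|z|^n.\qedhere
\]
\end{proof}

\begin{cor}\label{cor-main}
For every $\rho$, there is $f\in\UU_A(\D,\rho)$ such that $S_n(f)\to\infty$ uniformly on $\C\setminus\D$. This function has all the properties listed in Theorem \ref{thm-CMM}.
\end{cor}

\begin{proof}
Take $\gamma_n=n+1$ in Theorem \ref{thm-main}. Then $S_n(f)\to\infty$ uniformly on $\C\setminus\D$, and so at every point of $\T$ and of $\C\setminus\cD$. This gives parts (a) and (b) of Theorem \ref{thm-CMM}. The set in part (c) is empty for all large $n$, so its capacity is $0$.
\end{proof}

\begin{remark}
(i) Let $f=\sum_ka_kz^k$ be as in Theorem \ref{thm-main}. Dividing the inequality by $|z|^n$ and letting $z\to\infty$, we get $|a_n|\ge\gamma_n$ for large $n$. So the hypothesis on $(\gamma_n)_n$ is necessary. We also recover \cite[Theorem 4.5]{CMM} and, with $\gamma_n=1$, the existence of Abel universal functions without Hadamard--Ostrowski gaps.

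(ii) The functions that satisfy Theorem \ref{thm-main} are dense in $H(\D)$. Indeed, the construction may start from any $F_0\in H(\D)$, with $r_0$ as close to $1$ as we wish and with $\e=\tau2^{-j}$ for any $\tau>0$. It then gives $\|f-F_0\|_{r_0\cD}\le\tau$.
\end{remark}

\section{Further developments}\label{sec-further}

Section 4 of \cite{CMM} closes with three questions, and Corollary \ref{cor-main} answers each of them. The first asks whether every Abel universal $f$ admits a point $\zeta\in\T$ at which the values $S_n(f)(\zeta)$ are dense in $\C$; the answer is no. The second asks whether an Abel universal $f$ can satisfy $S_n(f)\to\infty$ at every point of $\T$; it can, even uniformly. The third asks whether the countable set in Theorem \ref{thm-CMM}(a) may be replaced by a set of first category; it may be replaced by any subset of $\T$.

Since we use Runge's theorem only qualitatively, the proof gives no upper bound for the growth of $f$. It is shown in \cite{CMM} that every Abel universal function satisfies $\int_0^1\log^+\log^+\|f\|_{r\T}\,dr=\infty$. This suggests the following problem.

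\begin{question}
Does the requirement that $S_n(f)\to\infty$ uniformly on $\C\setminus\D$ force an Abel universal function to grow faster than universality alone does?
\end{question}

\end{document}
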